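\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathrsfs,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
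\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathcal{M}}

\begin{document}
\title{Nef twists and weak positivity for generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weak positivity, direct images, nef line bundles, generalized pairs}
\subjclass[2020]{Primary 14D06; Secondary 14C20, 14E30, 14F17, 14J60}

\begin{abstract}
We show that the weak positivity theorem for direct images does not extend to
generalized pairs. In fact, every reflexive sheaf on a smooth complex projective
variety $X$ is of the form $f_*(\omega_{Y/X}\otimes\sM)$, where $f$ is a smooth
projective morphism and $\sM$ is a nef line bundle. We also give a counterexample
on a threefold, which is the smallest possible dimension, and a smooth family in
which all twisted pluricanonical direct images have negative degree. In the
positive direction, we prove an effective weak positivity theorem for generalized
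klt pairs under a bigness assumption on the generic fiber. For fibers of
generalized log general type, it applies to every pluricanonical level $k\ge2$,
while the statement for $k=1$ is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over the field of complex numbers. A \textsl{fibration} is a surjective
morphism with connected fibers.

Building on work of Fujita \cite{Fuj78} and Kawamata \cite{Kaw81}, Viehweg
\cite{Vie83} proved that $f_*\omega_{Y/X}^{\otimes k}$ is weakly positive for every
fibration $f\colon Y\to X$ of smooth projective varieties. The theorem remains true
when a log canonical boundary is added to $K_{Y/X}$; see
\cite[Theorem 4.13]{Cam04}, \cite[Theorem 1.1]{Fuj17}, and \cite[Theorem D]{DM19}.
In the theory of generalized pairs of Birkar and Zhang \cite{BZ16}, one adds a nef
divisor as well. Many results about pairs extend to that setting, including the
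canonical bundle formula \cite{Fil20}. For weak positivity, the problem takes the
following form on a log resolution.

\begin{question}\label{q:main}
Let $f\colon Y\to X$ be a fibration of smooth projective varieties. Let $\Delta$ be
a $\QQ$-divisor on $Y$ with simple normal crossings support and coefficients in
$[0,1)$, and let $M$ be a nef $\QQ$-divisor on $Y$. Suppose that $k\ge1$ is an
integer and $P$ is a Cartier divisor with
\[
  P\sim_\QQ k(K_{Y/X}+\Delta+M).
\]
Is the sheaf $f_*\cO_Y(P)$ weakly positive?
\end{question}

If $M$ is semiample, then it can be absorbed into $\Delta$ and the answer is yes.
Positivity of $f_*(\omega_{Y/X}\otimes\sM)$ is also known when the line bundle $\sM$
is nef and $f$-big; see \cite{Mou97} and \cite[\S3]{Hor10}. The analytic theory of
\cite{Ber09,PT18,HPS18} treats line bundles with a semipositive metric. That metric
may be singular, but then the conclusion concerns only those sections which lie in
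its multiplier ideal. For an arbitrary nef twist, Question \ref{q:main} has to our
knowledge remained open, even when $f$ is smooth, $\Delta=0$, and $k=1$.

We answer it in the negative. Our first result shows that these direct images have
no positivity at all.

\begin{alphtheorem}\label{thm:universal}
Let $\sF$ be a nonzero reflexive sheaf on a smooth projective variety $X$, and let
$k_0\ge1$ be an integer. Then there exist a smooth fibration $f\colon Y\to X$ from a
smooth projective variety and a nef line bundle $\sM$ on $Y$, such that
$\omega_{Y/X}\otimes\sM$ is nef and
\[
  f_*\bigl((\omega_{Y/X}\otimes\sM)^{\otimes k}\bigr)\simeq\Sym^{[k]}\sF
  \qquad\text{for all } 1\le k\le k_0.
\]
In particular, $f_*(\omega_{Y/X}\otimes\sM)\simeq\sF$.
\end{alphtheorem}

Here $\Sym^{[k]}$ is the reflexive hull of $\Sym^k$. The direct image of a line
bundle under a smooth fibration is always reflexive. Theorem \ref{thm:universal}
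therefore determines exactly which sheaves occur.

The dimension of $Y$ in Theorem \ref{thm:universal} depends on $\sF$ and $k_0$. Over
a curve, we obtain examples of small dimension, and examples which work for all $k$
simultaneously.

\begin{alphtheorem}\label{thm:curve}
Let $d\ge1$ be an integer. For each of the following conditions, there exist a
fibration $f\colon Y\to X$ from a smooth projective variety onto a smooth curve and
a nef line bundle $\sM$ on $Y$ which satisfy it.
\begin{enumerate}[label=$(\roman*)$,ref=\roman*]
  \item\label{curve:three} $Y$ is a threefold, $\omega_{Y/X}\otimes\sM$ is $f$-big,
    and $f_*(\omega_{Y/X}\otimes\sM)$ has an invertible quotient of degree at most
    $-d$.
  \item\label{curve:four} $Y$ is a fourfold, $X=\PP^1$, $f$ is smooth, and
    $f_*((\omega_{Y/X}\otimes\sM)^{\otimes k})$ surjects onto $\cO_{\PP^1}(-dk)$ for
    every $k\ge1$.
  \item\label{curve:det} $X=\PP^1$, $f$ is smooth, and
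    $f_*((\omega_{Y/X}\otimes\sM)^{\otimes k})$ has degree $-k(k+1)/2$ for every
    $k\ge1$.
\end{enumerate}
\end{alphtheorem}

\begin{remark}[Vanishing and generation]
Take $\sF$ to be a very negative line bundle in Theorem \ref{thm:universal}. One sees
that Koll\'ar's vanishing theorem and the generation theorem of Popa and Schnell
\cite{PS14} both fail after a nef twist. If $\dim X>0$, no line bundle $H$ on $X$ has
the property that $f_*(\omega_Y\otimes\sM)\otimes H$ has a nonzero section whenever
$\sM$ is nef and $f_*(\omega_Y\otimes\sM)\ne0$.
\end{remark}

\subsection*{An effective positive answer}
We next give conditions on the generic fiber under which Question \ref{q:main} has
an affirmative answer. For $k\ge2$, the bigness that is usually required of $M$ can
come from the adjoint divisor instead.

\begin{alphtheorem}\label{thm:positive}
In the situation of Question \ref{q:main}, assume that either
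\begin{enumerate}[label=$(\roman*)$,ref=\roman*]
  \item\label{hyp:big} $P-(K_{Y/X}+\Delta)$ is $f$-big; or
  \item\label{hyp:triv} $M$ is numerically trivial on the general fiber of $f$.
\end{enumerate}
Let $n=\dim X$, and let $A$ be a very ample line bundle on $X$. Then
\[
  \bigl(f_*\cO_Y(P)\bigr)^{[s]}\otimes
  \bigl(\omega_X\otimes A^{\otimes(n+1)}\bigr)^{\otimes k}
\]
is generically globally generated for every $s\ge1$. In particular, $f_*\cO_Y(P)$ is
weakly positive.
\end{alphtheorem}

See Definition \ref{def:wp} for the notation and for our convention on weak
positivity.

\begin{alphcorollary}\label{cor:positive}
Question \ref{q:main} has an affirmative answer if $\dim Y-\dim X\le1$. It also has
an affirmative answer if $K_Y+\Delta+M$ is $f$-big and $k\ge2$.
\end{alphcorollary}

\begin{remark}[Sharpness]
By Theorem \ref{thm:curve}$(\ref{curve:three})$, the first statement in Corollary
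\ref{cor:positive} fails in relative dimension two, and the second fails for $k=1$.
The second statement also fails, for every $k$, if $\Delta$ is allowed to have
coefficients equal to $1$; see Example \ref{ex:lc}. For a fixed $k\ge2$, our results
show that the smallest relative dimension of a counterexample is two or three. We do
not determine which.
\end{remark}

\begin{remark}[On the methods]
All of our examples are built from extensions of a trivial bundle by a nef line
bundle on a product $X\times B$. Such an extension is nef, whereas its direct image
on $X$ is governed by the kernel of a connecting homomorphism that we can prescribe
freely. These bundles are families of analogues of the non-split self-extension of
the structure sheaf of an elliptic curve. Demailly, Peternell, and Schneider used
that extension to show that a nef line bundle need not have a smooth semipositive
metric \cite[Example 1.7]{DPS94}. The kernel in our threefold example is that of a
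cup product map of the kind studied by Lazarsfeld and Popa \cite{LP10}.

The proof of Theorem \ref{thm:positive} uses the minimal twist argument of Popa and
Schnell \cite{PS14}, with a perturbation that absorbs $M$. We then apply Viehweg's
fiber product trick \cite[\S3]{Vie83}, in the form given by Dutta and Murayama
\cite[\S4]{DM19}.
\end{remark}

\section{Conventions and Background}
For a vector bundle $\sE$, we write $\PP(\sE)$ for the bundle of one-dimensional
quotients. If $\sE$ has rank $e$ and $\pi\colon\PP(\sE)\to W$ is the projection, then
\[
  \pi_*\cO(k)\simeq\Sym^k\sE\quad(k\ge0),\qquad
  \omega_{\PP(\sE)/W}\simeq\cO(-e)\otimes\pi^*\det\sE.
\]
We use the same letter for a line bundle and its divisor class. A prime divisor on
the source of a fibration is \textsl{horizontal} if it dominates the base.

\subsection{Weak positivity}
\begin{definition}\label{def:wp}
Let $\sF$ be a torsion-free coherent sheaf on a smooth projective variety $X$. We set
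\[
  \sF^{[s]}\coloneqq(\sF^{\otimes s})^{\vee\vee},\qquad
  \Sym^{[s]}\sF\coloneqq(\Sym^s\sF)^{\vee\vee}.
\]
We call $\sF$ \textsl{weakly positive} if for each ample line bundle $H$ and each
$a\ge1$ there is $b\ge1$ such that $\Sym^{[ab]}\sF\otimes H^{\otimes b}$ is
generically globally generated.
\end{definition}

Some authors require generation on an open set that is independent of $a$. Our
counterexamples apply to that stronger notion as well. On a curve, every quotient of
a weakly positive vector bundle has non-negative degree.

We will use two standard facts about reflexive sheaves on smooth varieties
\cite[Proposition 1.6 and Corollary 1.7]{Har80}. A morphism to a reflexive sheaf
extends uniquely across a closed subset of codimension at least two. The direct image
of a vector bundle under a smooth projective surjection is reflexive.

\begin{lemma}\label{lem:presentation}
Let $\sF\ne0$ be a reflexive sheaf on a smooth projective variety $X$, and let $A$ be
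very ample. Then there are integers $j,s\ge1$, a nonzero finite-dimensional vector
space $V$, and an exact sequence
\[
  0\longrightarrow\sF\otimes A^{-j}\longrightarrow V\otimes\cO_X
  \longrightarrow A^{\oplus s}.
\]
\end{lemma}
\begin{proof}
Embed $X$ in a projective space $\PP$ using $A$. Choose $j\ge1$ such that
$\sG=\sF^\vee\otimes A^{j}$ is $0$-regular on $\PP$. The evaluation map
$H^0(\sG)\otimes\cO_\PP\to\sG$ is surjective with $1$-regular kernel; see
\cite[Proposition 1.8.8]{Laz04}. This kernel is thus a quotient of
$\cO_\PP(-1)^{\oplus s}$ for some $s\ge1$. Restricting to $X$ gives a presentation
\[
  (A^{-1})^{\oplus s}\longrightarrow H^0(\sG)\otimes\cO_X\longrightarrow\sG
  \longrightarrow0.
\]
Its dual is the required sequence, because $\sF$ is reflexive.
\end{proof}

\subsection{Generalized pairs}
We explain why Question \ref{q:main} covers all projective generalized klt pairs with
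rational coefficients. Such a pair $(Y_0,\Delta_0+M_0)$ has a log resolution
$\mu\colon Y\to Y_0$ on which
\[
  K_Y+\Delta_Y+M=\mu^*(K_{Y_0}+\Delta_0+M_0),
\]
where $M$ is nef, the coefficients of $\Delta_Y$ are less than $1$, and the
components with negative coefficient are $\mu$-exceptional \cite[\S4]{BZ16}. Suppose
that $Y_0$ is fibered over a smooth variety $X$, and that
$P_0\sim_\QQ k(K_{Y_0/X}+\Delta_0+M_0)$ is Cartier. Set
\[
  \Delta=\{\Delta_Y\},\qquad P=\mu^*P_0-k\lfloor\Delta_Y\rfloor.
\]
These data are as in Question \ref{q:main}, and
$\mu_*\cO_Y(P)\simeq\cO_{Y_0}(P_0)$.

\subsection{Vanishing, coverings, and descent}
The following four results will be used as stated.

\begin{theorem}[{\cite[Theorem 10.19]{Kol95}}]\label{thm:kollar}
Let $f\colon Y\to X$ be a surjective morphism of smooth projective varieties. Let $L$
be a Cartier divisor with $L\equiv K_Y+\Delta+f^*H$, where $(Y,\Delta)$ is a klt
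$\QQ$-pair and $H$ is an ample $\QQ$-divisor. Then $H^i(X,f_*\cO_Y(L))=0$ for $i>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1-1-1]{KMM87}}]\label{thm:cover}
Let $N$ be a $\QQ$-divisor on a smooth projective variety $W$, whose fractional part
has simple normal crossings support. Then there is a finite Galois cover
$\rho\colon Y\to W$ from a smooth projective variety such that $\rho^*N$ is integral
and $\cO_W(K_W+\lceil N\rceil)$ is a direct summand of $\rho_*\cO_Y(K_Y+\rho^*N)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.1]{LP20}; see also \cite{Leh15}}]\label{lem:descent}
Let $f\colon Y\to X$ be a fibration of smooth projective varieties, and let $M$ be a
nef $\QQ$-divisor that is numerically trivial on the general fiber. Then there are
birational morphisms $\mu\colon Y'\to Y$ and $Z\to X$ from smooth projective
varieties, a surjective morphism $g\colon Y'\to Z$ over $X$, and a $\QQ$-divisor $M_Z$
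on $Z$, such that $\mu^*M\equiv g^*M_Z$.
\end{lemma}

The divisor $M_Z$ is nef, since its pullback under a surjective morphism is nef.

\begin{lemma}[{\cite[Lemma 2.9]{DM19}}]\label{lem:trace}
Let $\nu\colon W'\to W$ be a proper birational morphism from a smooth variety to a
Gorenstein variety, not necessarily normal. For each $k\ge1$ there is a morphism
$\nu_*\omega_{W'}^{\otimes k}\to\omega_W^{\otimes k}$, and it is an isomorphism over
the locus where $\nu$ is one.
\end{lemma}

\section{A Family of Nef Vector Bundles}
This section contains the construction behind Theorems \ref{thm:universal} and
\ref{thm:curve}.

\begin{notation}\label{notn:ext}
Let $X$ and $B$ be smooth projective varieties, and let $p\colon X\times B\to X$ be
the projection. Fix a nef line bundle $A$ on $X$, a torsion line bundle $\tau$ on $B$,
a vector space $V$ of dimension $v\ge1$, and a morphism
\[
  \varphi\colon V\otimes\cO_X\longrightarrow A\otimes H^1(B,\tau).
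\]
We set $\sK\coloneqq\ker\varphi$, and write $\varphi=\sum_\alpha\varphi_\alpha\otimes
\xi_\alpha$ for a basis $\{\xi_\alpha\}$ of $H^1(B,\tau)$.

Represent $\xi_\alpha$ by a \v{C}ech cocycle $(\xi_\alpha^{ab})$ on an affine open
cover $\{B_a\}$ of $B$. On the open sets $X\times B_a$, glue copies of
$(A\boxtimes\tau)\oplus(V\otimes\cO)$ by the automorphisms
\begin{equation}\label{eq:gluing}
  (t,x)\longmapsto\Bigl(t+\sum_\alpha\varphi_\alpha(x)\,\xi_\alpha^{ab},\ x\Bigr).
\end{equation}
The result is a vector bundle $\sE$ on $X\times B$ with an exact sequence
\begin{equation}\label{eq:ext}
  0\longrightarrow A\boxtimes\tau\longrightarrow\sE\longrightarrow
  V\otimes\cO_{X\times B}\longrightarrow0.
\end{equation}
Let $\pi\colon\PP(\sE)\to X\times B$ be the projection.
\end{notation}

An extension of nef vector bundles is nef \cite[Theorem 6.2.12]{Laz04}. Hence
$\cO_{\PP(\sE)}(1)$ is nef, whatever the choice of $\varphi$. The morphism $p\circ\pi$
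is a smooth fibration, and
\begin{equation}\label{eq:canonical}
  \omega_{\PP(\sE)/X}\simeq\cO(-v-1)\otimes
  \pi^*\bigl(A\boxtimes(\tau\otimes\omega_B)\bigr).
\end{equation}

The sheaf $(V\otimes\cO_X)/\sK$ is torsion-free. It is therefore locally free on an
open set $U\subseteq X$ whose complement has codimension at least two. If $X$ is a
curve, then $U=X$.

\begin{proposition}\label{prop:sym}
For $k\ge1$, let $r_k\colon p_*\Sym^k\sE\to\Sym^kV\otimes\cO_X$ be the morphism
induced by \eqref{eq:ext}.
\begin{enumerate}[label=$(\alph*)$,ref=\alph*]
  \item\label{sym:image} Over $U$, the image of $r_k$ is $\Sym^k\sK$.
  \item\label{sym:iso} If $H^0(B,\tau^{i})=0$ for $1\le i\le k$, then
    $p_*\Sym^k\sE\simeq\Sym^{[k]}\sK$.
  \item\label{sym:filt} If $X$ is a curve and $\tau=\cO_B$, then $p_*\Sym^k\sE$ has a
    filtration with graded pieces $A^{i}\otimes\Sym^{k-i}\sK$ for $0\le i\le k$.
\end{enumerate}
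\end{proposition}
\begin{proof}
The subbundles $F^i=(A\boxtimes\tau)^{i}\otimes\Sym^{k-i}\sE$ for $0\le i\le k$,
together with $F^{k+1}=0$, form a decreasing filtration of $\Sym^k\sE$. Its graded
pieces are
\[
  F^i/F^{i+1}\simeq(A\boxtimes\tau)^{i}\otimes\Sym^{k-i}V.
\]

We begin with $(\ref{sym:image})$. Let
$D_\alpha\colon\Sym^kV\otimes\cO_X\to\Sym^{k-1}V\otimes A$ be the derivation that
extends $\varphi_\alpha$. Modulo $F^2$, the gluing map \eqref{eq:gluing} sends a
polynomial $q\in\Sym^kV$ to $q+\sum_\alpha D_\alpha(q)\,\xi_\alpha^{ab}$. Consequently,
the connecting homomorphism for $p_*$ applied to
\[
  0\longrightarrow F^1/F^2\longrightarrow F^0/F^2\longrightarrow F^0/F^1
  \longrightarrow0
\]
is, up to sign,
\[
  \partial_k=\sum_\alpha D_\alpha\otimes\xi_\alpha\colon
  \Sym^kV\otimes\cO_X\longrightarrow\Sym^{k-1}V\otimes A\otimes H^1(B,\tau).
\]
Thus $\operatorname{im}r_k\subseteq\ker\partial_k$. For $k=1$ we have $F^2=0$ and
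$\partial_1=\varphi$, so $\operatorname{im}r_1=\sK$. Since the maps $r_k$ are
compatible with multiplication of sections, over $U$ we obtain
\begin{equation}\label{eq:sandwich}
  \Sym^k\sK\subseteq\operatorname{im}r_k\subseteq\ker\partial_k
  \subseteq\Sym^kV\otimes\cO_U.
\end{equation}

Now work at the generic point of $X$, and trivialize $A$ there. Choose a basis
$x_1,\dots,x_v$ of $V\otimes\CC(X)$ whose first $e$ elements form a basis of $\sK$.
The linear forms $\varphi_\alpha$ span the annihilator of $\sK$. Hence
$\partial_k(q)=0$ if and only if $\partial q/\partial x_i=0$ for all $i>e$. In
characteristic zero, this says that $q$ is a polynomial in $x_1,\dots,x_e$. The first
three sheaves in \eqref{eq:sandwich} therefore have the same rank. The first is a
subbundle of $\Sym^kV\otimes\cO_U$, so all three are equal. This proves
$(\ref{sym:image})$.

Under the hypothesis of $(\ref{sym:iso})$, we have $p_*(F^i/F^{i+1})=0$ for $i\ge1$.
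Hence $p_*F^1=0$ and $r_k$ is injective. By $(\ref{sym:image})$, the reflexive sheaves
$p_*\Sym^k\sE$ and $\Sym^{[k]}\sK$ are isomorphic on $U$, and thus on $X$.

Under the hypothesis of $(\ref{sym:filt})$, part $(\ref{sym:image})$ gives an exact
sequence
\[
  0\longrightarrow A\otimes p_*\Sym^{k-1}\sE\longrightarrow p_*\Sym^k\sE
  \longrightarrow\Sym^k\sK\longrightarrow0,
\]
and we conclude by induction on $k$.
\end{proof}

To apply Proposition \ref{prop:sym}$(\ref{sym:iso})$, we need $\tau$ to have large
order and large first cohomology. We also need to be able to cancel $\omega_B$ by a
nef line bundle. Suitable \'etale quotients of abelian varieties have these properties.

\begin{lemma}\label{lem:flat}
For all integers $r\ge2$ and $s\ge1$, there exist a smooth projective variety $B$ with
$\omega_B$ torsion and a torsion line bundle $\tau$ on $B$, such that
\[
  h^1(B,\tau)=s\qquad\text{and}\qquad H^0(B,\tau^{i})=0\quad\text{for }0<i<r.
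\]
\end{lemma}
\begin{proof}
Let $C$ be an elliptic curve, and set $\widetilde B=(C^r)^s\times C$. Let $\gamma$ act
on each of the $s$ factors $C^r$ by cyclically permuting the coordinates, and on the
last factor by translation by a point of order $r$. Then $\gamma$ generates a cyclic
group of order $r$ which acts freely. Let $u\colon\widetilde B\to B$ be the quotient.
Since $u^*\omega_B$ is trivial, $\omega_B$ is torsion.

The decomposition into eigensheaves has the form
$u_*\cO_{\widetilde B}=\bigoplus_{i=0}^{r-1}\tau^{i}$, where $\tau$ corresponds to a
faithful character and $\tau^r\simeq\cO_B$. As $\widetilde B$ is connected,
$H^0(B,\tau^i)=0$ for $0<i<r$. Finally, $H^1(\widetilde B,\cO_{\widetilde B})$ is the
sum of $s$ copies of the regular representation and one copy of the trivial
representation. Every non-trivial character occurs in it exactly $s$ times, so
$h^1(B,\tau)=s$.
\end{proof}

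\section{Failure of Weak Positivity}
\subsection{Proof of Theorem \ref{thm:universal}}
We realize a twist of $\sF$ as the kernel $\sK$ in Notation \ref{notn:ext}.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Fix a very ample line bundle $A$ on $X$, and let $j$, $s$, and $V$ be as in Lemma
\ref{lem:presentation}. Let $(B,\tau)$ be given by Lemma \ref{lem:flat} for this $s$
and for $r=k_0+1$. After choosing a basis of $H^1(B,\tau)$, the map
$V\otimes\cO_X\to A^{\oplus s}$ becomes a morphism $\varphi$ as in Notation
\ref{notn:ext}, with
\[
  \sK\simeq\sF\otimes A^{-j}.
\]
Let $Y=\PP(\sE)$ and $f=p\circ\pi$, and define
\[
  \sM\coloneqq\cO_Y(v+2)\otimes
  \pi^*\bigl(A^{j-1}\boxtimes(\tau\otimes\omega_B)^{-1}\bigr).
\]
This line bundle is nef, because $\cO_Y(1)$ is nef, $j\ge1$, and $\tau\otimes\omega_B$
is torsion. By \eqref{eq:canonical},
\[
  \omega_{Y/X}\otimes\sM\simeq\cO_Y(1)\otimes f^*A^{j},
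\]
which is also nef. For $1\le k\le k_0$, Proposition \ref{prop:sym}$(\ref{sym:iso})$
gives
\[
  f_*\bigl((\omega_{Y/X}\otimes\sM)^{\otimes k}\bigr)
  \simeq(p_*\Sym^k\sE)\otimes A^{jk}
  \simeq\Sym^{[k]}(\sF\otimes A^{-j})\otimes A^{jk}
  \simeq\Sym^{[k]}\sF.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}
For the threefold, we first construct an example with a boundary and then remove the
boundary by a covering.

\begin{proof}[Proof of Theorem \ref{thm:curve}$(\ref{curve:three})$]
Let $B$ be a curve of genus two. In Notation \ref{notn:ext}, take the base to be
$\PP^1$, and let $A=\cO_{\PP^1}(d+1)$, $\tau=\cO_B$, and $V=\CC$. Let
$\varphi=\varphi_1\otimes\xi_1+\varphi_2\otimes\xi_2$, where $\varphi_1$ and
$\varphi_2$ are sections of $A$ without common zeros. Write $W=\PP(\sE)$ and
$w=p\circ\pi\colon W\to\PP^1$. Note that $W$ is a threefold.

\setcounter{step}{0}
\begin{step}
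There is an ample divisor $P$ on $W$ such that $w_*\cO_W(P)$ surjects onto
$\cO_{\PP^1}(-d)$.
\end{step}
Tensor \eqref{eq:ext} with the pullback of $\omega_B$ and apply $p_*$. We get an exact
sequence
\[
  p_*(\sE\otimes\omega_B)\longrightarrow H^0(B,\omega_B)\otimes\cO_{\PP^1}
  \longrightarrow A\otimes H^1(B,\omega_B),
\]
whose last map sends $\eta$ to
$\pm\sum_\alpha\varphi_\alpha\otimes(\xi_\alpha\cup\eta)$. By Serre duality, it can be
identified with $(\varphi_1,\varphi_2)\colon\cO_{\PP^1}^{\oplus2}\to A$. This map is
surjective, so its kernel is $\cO_{\PP^1}(-d-1)$.

Let $\zeta$ be the class of $\cO_W(1)$, let $F$ be a fiber of $w$, and denote the
pullback of $K_B$ to $W$ again by $K_B$. Set
\[
  P\coloneqq\zeta+K_B+F.
\]
Then $w_*\cO_W(P)\simeq p_*(\sE\otimes\omega_B)\otimes\cO_{\PP^1}(1)$ surjects onto
$\cO_{\PP^1}(-d)$. The divisor $P$ is ample, since it is the tautological class of the
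twist of the nef bundle $\sE$ by the ample line bundle
$\cO_{\PP^1}(1)\boxtimes\omega_B$.

\begin{step}
The divisor $P$ is adjoint to a klt boundary and a nef $\QQ$-divisor.
\end{step}
Let $S\subset W$ be the section of $\pi$ given by the quotient $\sE\to\cO$. It is the
zero locus of $w^*A\to\cO_W(1)$. Together with \eqref{eq:canonical}, this gives
\[
  S\sim\zeta-(d+1)F,\qquad K_{W/\PP^1}\sim-2\zeta+(d+1)F+K_B.
\]
Choose a divisor $L\sim P-K_{W/\PP^1}\sim3\zeta-dF$, and put
\[
  N\coloneqq L-\frac{d}{d+1}S\sim_\QQ\Bigl(3-\frac{d}{d+1}\Bigr)\zeta.
\]
Then $N$ is nef, its fractional part is supported on the smooth divisor $S$, and
$P\sim K_{W/\PP^1}+\lceil N\rceil$.

\begin{step}
Removing the boundary.
\end{step}
Let $\rho\colon Y\to W$ be the cover given by Theorem \ref{thm:cover}, and let
$\sM=\cO_Y(\rho^*N)$. This is a nef line bundle. Let
\[
  Y\xrightarrow{\ f\ }X\xrightarrow{\ h\ }\PP^1
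\]
be the Stein factorization of $w\circ\rho$, and set $\sG=f_*(\omega_{Y/X}\otimes\sM)$.
Since $\cO_W(P)$ is a direct summand of $\rho_*(\omega_{Y/\PP^1}\otimes\sM)$, Step 1
yields a surjection
\[
  h_*(\sG\otimes\omega_{X/\PP^1})\longrightarrow\cO_{\PP^1}(-d).
\]
By duality for the finite morphism $h$, it corresponds to a nonzero morphism
$\sG\to h^*\cO_{\PP^1}(-d)$. The image is an invertible quotient of $\sG$ of degree at
most $-d$.

The inclusion of the direct summand also gives a nonzero morphism
$\rho^*\cO_W(P)\to\omega_{Y/\PP^1}\otimes\sM$. As $P$ is ample, the target is big.
Hence $\omega_{Y/X}\otimes\sM$ is $f$-big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}$(\ref{curve:four})$ and
$(\ref{curve:det})$]
In Notation \ref{notn:ext}, let $X=\PP^1$ and $A=\cO_{\PP^1}(1)$, let $B$ be an abelian
variety of dimension $s$, and let $\tau=\cO_B$. Take $\varphi$ to be the surjection in
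the exact sequence
\[
  0\longrightarrow\cO_{\PP^1}(-s)\longrightarrow\cO_{\PP^1}^{\oplus(s+1)}
  \xrightarrow{\ \varphi\ }\cO_{\PP^1}(1)^{\oplus s}\longrightarrow0,
\]
which is dual to the evaluation sequence of $\cO_{\PP^1}(s)$. Then $Y=\PP(\sE)$ has
dimension $2s+2$, the morphism $f=p\circ\pi$ is smooth, and
\[
  \omega_{Y/X}\simeq\cO_Y(-s-2)\otimes f^*\cO_{\PP^1}(1).
\]

For $(\ref{curve:four})$, take $s=1$ and $\sM=\cO_Y(d+4)$. Then
\[
  f_*\bigl((\omega_{Y/X}\otimes\sM)^{\otimes k}\bigr)
  \simeq\bigl(p_*\Sym^{(d+1)k}\sE\bigr)\otimes\cO_{\PP^1}(k).
\]
By Proposition \ref{prop:sym}$(\ref{sym:image})$, this sheaf surjects onto
$\cO_{\PP^1}(-(d+1)k+k)=\cO_{\PP^1}(-dk)$.

For $(\ref{curve:det})$, take $s=4$ and $\sM=\cO_Y(7)$. The direct image is now
$(p_*\Sym^k\sE)\otimes\cO_{\PP^1}(k)$. By Proposition \ref{prop:sym}$(\ref{sym:filt})$,
its degree is
\[
  \sum_{i=0}^k\bigl(i-4(k-i)+k\bigr)=-\frac{k(k+1)}{2}.\qedhere
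\]
\end{proof}

\subsection{Log canonical boundaries}
In the log canonical case, bigness does not restore weak positivity.

\begin{example}\label{ex:lc}
Let $f\colon Y\to\PP^1$ and $\sM=\cO_Y(M)$ be as in the proof of Theorem
\ref{thm:curve}$(\ref{curve:four})$, so that $D=K_{Y/\PP^1}+M$ is nef. Let $H$ be an
ample line bundle on $Y$, and consider $q\colon Y'=\PP(\cO_Y\oplus H)\to Y$. Its
tautological class $\zeta'$ is nef and big. Let $\Delta'$ be the sum of the two
disjoint sections given by the summands, and let $M'=q^*M+\zeta'$. Since
$K_{Y'}+\Delta'\sim q^*K_Y$, we have
\[
  D'\coloneqq K_{Y'/\PP^1}+\Delta'+M'\sim q^*D+\zeta'.
\]
Thus both $M'$ and $D'$ are nef and big. However, $\cO_Y(kD)$ is a direct summand of
$q_*\cO_{Y'}(kD')$. It follows that $(f\circ q)_*\cO_{Y'}(kD')$ surjects onto
$\cO_{\PP^1}(-dk)$ for every $k\ge1$.
\end{example}

\section{Effective Weak Positivity for Generalized Pairs}
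\subsection{Generic generation}
We first treat the case $s=1$ of Theorem \ref{thm:positive}. Because we will apply it
to fiber products, we allow arbitrary singularities away from the generic fiber.

\begin{proposition}\label{prop:generation}
Let $f\colon Y\to X$ be a fibration of smooth projective varieties, with $\dim X=n$.
Let $\Delta$ be an effective $\QQ$-divisor such that $(Y,\Delta)$ is klt over a
non-empty open subset of $X$. Let $M$ be a nef $\QQ$-divisor, and let $P$ be a Cartier
divisor with $P\sim_\QQ k(K_{Y/X}+\Delta+M)$ for an integer $k\ge1$. Assume condition
$(\ref{hyp:big})$ or $(\ref{hyp:triv})$ of Theorem \ref{thm:positive}. Then, for $A$
very ample, the sheaf
\[
  f_*\cO_Y(P)\otimes\bigl(\omega_X\otimes A^{n+1}\bigr)^{\otimes k}
\]
is generically globally generated.
\end{proposition}
\begin{proof}
Set $Q=P+kf^*K_X$ and $\theta=(k-1)/k$, so that
\begin{equation}\label{eq:Q}
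  Q\sim_\QQ K_Y+\Delta+(M+\theta Q).
\end{equation}
We may assume $f_*\cO_Y(Q)\ne0$. Let $m$ be the least non-negative integer for which
$f_*\cO_Y(Q)\otimes A^m$ is generically globally generated. Since $A$ is globally
generated, it suffices to prove that $m\le k(n+1)$. Below, we also write $A$ for its
pullback to any variety over $X$.

\setcounter{step}{0}
\begin{step}
There exist a birational morphism $\mu\colon Y'\to Y$ and a morphism
$g\colon Y'\to Z$ of smooth projective varieties such that
\begin{equation}\label{eq:star}
  \mu^*M\equiv g^*M_Z,\qquad \mu^*(M+\theta Q)\equiv g^*H_Z+G-cA,
\end{equation}
where $M_Z$, $H_Z$, and $G$ are $\QQ$-divisors which are nef, ample, and effective
respectively, and $c\in\QQ$.
\end{step}
In case $(\ref{hyp:big})$, the divisor
$M+\theta Q\sim_\QQ P-(K_{Y/X}+\Delta)+(k-1)f^*K_X$ is $f$-big. Hence $M+\theta Q+cA$
is big for $c\gg0$. We take $Z=Y'=Y$ and apply Kodaira's lemma.

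In case $(\ref{hyp:triv})$, take $\mu$, $g$, and $M_Z$ from Lemma \ref{lem:descent}.
Since $Z\to X$ is birational, $M_Z+A$ is nef and big. Write $M_Z+A\equiv H_Z+G_Z$ with
$H_Z$ ample and $G_Z$ effective. Choose $D\in\lvert Q+mA\rvert$. Then \eqref{eq:star}
holds with $G=g^*G_Z+\theta\mu^*D$ and $c=1+\theta m$.

\begin{step}
Absorbing the nef part.
\end{step}
The relations \eqref{eq:star} persist if we blow up $Y'$ further and pull back $G$. We
may therefore write
\[
  K_{Y'}+\Delta'=\mu^*(K_Y+\Delta),\qquad
  \lvert\mu^*(Q+mA)\rvert=\lvert W\rvert+\Phi,
\]
where $\lvert W\rvert$ is base point free, $\Phi$ is the fixed part, and the union of
the supports of $\Delta'$, $\Phi$, and $G$ has simple normal crossings. The horizontal
components of $\Delta'$ have coefficients less than $1$. The components of $\Delta'$
with negative coefficient are $\mu$-exceptional.

Choose a rational number $0<\delta<1$ so small that
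\begin{enumerate}[label=$(\alph*)$,ref=\alph*]
  \item\label{delta:klt} the horizontal components of $\Delta'+\delta G$ have
    coefficients less than $1$; and
  \item\label{delta:twist}
    $t\coloneqq(1-\delta)\theta m+\delta c<\lfloor\theta m\rfloor+1$.
\end{enumerate}
Define
\[
  \Theta=\Delta'+(1-\delta)\theta\Phi+\delta G,\qquad
  T=g^*\bigl((1-\delta)M_Z+\delta H_Z\bigr)+(1-\delta)\theta W.
\]
The $\QQ$-divisor $T$ is semiample, because $(1-\delta)M_Z+\delta H_Z$ is ample.

We have two expressions for the numerical class of $\mu^*(M+\theta Q)$. One is
$g^*M_Z+\theta(W+\Phi-mA)$, and the other is in \eqref{eq:star}. Combining them with
weights $1-\delta$ and $\delta$, and using \eqref{eq:Q}, we find that
\[
  \mu^*Q\equiv K_{Y'}+\Theta+T-tA.
\]
By Bertini's theorem, there is an effective $T'\sim_\QQ T$ such that
$(Y',\{\Theta\}+T')$ is klt. The Cartier divisor $L=\mu^*Q-\lfloor\Theta\rfloor$
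satisfies
\[
  L+\ell A\equiv K_{Y'}+\{\Theta\}+T'+(\ell-t)A
\]
for every integer $\ell$. Let $f'=f\circ\mu$. Theorem \ref{thm:kollar} and
$(\ref{delta:twist})$ give
\[
  H^i\bigl(X,f'_*\cO_{Y'}(L)\otimes A^{\ell}\bigr)=0
  \qquad\text{for } i>0 \text{ and } \ell\ge\lfloor\theta m\rfloor+1.
\]
By Castelnuovo--Mumford regularity, $f'_*\cO_{Y'}(L)\otimes
A^{\lfloor\theta m\rfloor+n+1}$ is globally generated.

\begin{step}
Comparing the direct images.
\end{step}
Since $\Theta\ge\Delta'$, we have $L\le\mu^*Q+\Gamma$ for an effective
$\mu$-exceptional divisor $\Gamma$. Hence
\begin{equation}\label{eq:inclusion}
  f'_*\cO_{Y'}(L)\subseteq f_*\cO_Y(Q).
\end{equation}
By $(\ref{delta:klt})$, the inequality $\lfloor\Theta\rfloor\le\Phi$ holds along every
horizontal prime divisor. So, over a non-empty open subset of $X$, the left side of
\eqref{eq:inclusion} contains $f'_*\cO_{Y'}(\mu^*Q-\Phi)$. After twisting by $A^m$, the
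latter sheaf contains all global sections of $f_*\cO_Y(Q)\otimes A^m$, and these
generate at the generic point. Thus \eqref{eq:inclusion} is generically an isomorphism.

Step 2 now shows that $f_*\cO_Y(Q)\otimes A^{\lfloor\theta m\rfloor+n+1}$ is
generically globally generated. The choice of $m$ forces $m\le\theta m+n+1$, that is,
$m\le k(n+1)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:positive} and Corollary \ref{cor:positive}}
The twist in Proposition \ref{prop:generation} does not depend on $Y$, and its
hypotheses are preserved under fiber products. This allows us to pass to tensor powers.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Write $\sG=f_*\cO_Y(P)$, and fix $s\ge1$. Let $Y^s$ be the unique irreducible component
of the $s$-fold fiber product of $Y$ over $X$ that dominates $X$, with its reduced
structure. Choose a projective resolution $\nu\colon Y^{(s)}\to Y^s$ which is an
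isomorphism over the smooth locus. Let $f^{(s)}\colon Y^{(s)}\to X$ and
$q_i\colon Y^{(s)}\to Y$ be the induced morphisms, and set
\[
  \Delta^{(s)}=\sum_{i=1}^sq_i^*\Delta,\qquad
  M^{(s)}=\sum_{i=1}^sq_i^*M,\qquad
  P^{(s)}=kK_{Y^{(s)}/X}+\sum_{i=1}^sq_i^*(P-kK_{Y/X}).
\]
Then $\Delta^{(s)}$ is effective, $M^{(s)}$ is nef, and
$P^{(s)}\sim_\QQ k(K_{Y^{(s)}/X}+\Delta^{(s)}+M^{(s)})$.

The generic fiber of $f^{(s)}$ is the $s$-th power of the generic fiber of $f$. On it,
the three divisors above are the exterior sums of $s$ copies of $\Delta$, $M$, and $P$.
Therefore $(Y^{(s)},\Delta^{(s)})$ is klt over a non-empty open subset of $X$, and
whichever of $(\ref{hyp:big})$ and $(\ref{hyp:triv})$ holds for $f$ also holds for
$f^{(s)}$. By Proposition \ref{prop:generation}, the sheaf
\begin{equation}\label{eq:power}
  f^{(s)}_*\cO_{Y^{(s)}}(P^{(s)})\otimes\bigl(\omega_X\otimes A^{n+1}\bigr)^{\otimes k}
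\end{equation}
is generically globally generated.

Let $X_0\subseteq X$ be the largest open set over which $f$ is flat and $\sG$ is locally
free. Its complement has codimension at least two. Over $X_0$, the full fiber product is
flat with integral generic fiber, so it is integral and equals $Y^s$. It is Gorenstein
there, and its relative dualizing sheaf is the exterior tensor product of $s$ copies of
$\omega_{Y/X}$. Denote its projections by $\mathrm{pr}_i$ and its morphism to $X_0$ by
$f^s$. Lemma \ref{lem:trace} gives, over $X_0$, a morphism
\[
  f^{(s)}_*\cO_{Y^{(s)}}(P^{(s)})\longrightarrow
  f^s_*\Bigl(\bigotimes_{i=1}^s\mathrm{pr}_i^*\cO_Y(P)\Bigr)\simeq\sG^{\otimes s},
\]
which is generically an isomorphism. The isomorphism on the right follows by induction
on $s$ from flat base change and the projection formula.

This morphism extends to a morphism $f^{(s)}_*\cO_{Y^{(s)}}(P^{(s)})\to\sG^{[s]}$ on $X$.
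Since \eqref{eq:power} is generically globally generated, so is
$\sG^{[s]}\otimes(\omega_X\otimes A^{n+1})^{\otimes k}$.

Finally, let $H$ be ample and let $a\ge1$. Choose $b\ge1$ such that
$H^{b}\otimes(\omega_X\otimes A^{n+1})^{-k}$ is globally generated, and take $s=ab$. The
natural map $\sG^{[ab]}\to\Sym^{[ab]}\sG$ is generically surjective. Hence
$\Sym^{[ab]}\sG\otimes H^b$ is generically globally generated, and $\sG$ is weakly
positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
We may assume that $f_*\cO_Y(P)\ne0$. We have
\[
  P-(K_{Y/X}+\Delta)\sim_\QQ M+\frac{k-1}{k}P.
\]
If $k\ge2$ and $K_Y+\Delta+M$ is $f$-big, then the right side is the sum of a nef divisor
and an $f$-big divisor. So condition $(\ref{hyp:big})$ of Theorem \ref{thm:positive}
holds.

Suppose instead that the general fiber $F$ has dimension at most one. If
$M\rvert_F\equiv0$, then condition $(\ref{hyp:triv})$ holds. Otherwise, $F$ is a curve and
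$\deg M\rvert_F>0$. Since $f_*\cO_Y(P)\ne0$, we have $\deg P\rvert_F\ge0$, and so
condition $(\ref{hyp:big})$ holds.
\end{proof}

\end{document}
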